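\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ix}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\var}{var}

\title{Matching indices and the optimal regularity of the entropy of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the entropy of $\alpha$-continued fractions, for every $\alpha\in(0,1]$, in terms of an average of matching indices. We deduce that it is real analytic on each matching interval and absolutely continuous on $[0,1]$, and that its optimal modulus of continuity away from the origin is $\delta\log(1/\delta)$. We then determine exactly the parameters at which it is differentiable.
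\end{abstract}

\section{Introduction}

A dynamical invariant which is well understood on a full measure set of parameters may still do all of its variation on the remaining ones, as the rotation number of critical circle maps does. To know such an invariant one needs to control it across the bifurcation locus.

The aim of this paper is to do so for the entropy of Nakada's $\alpha$-continued fraction transformations \cite{Nakada81},
$$T_\alpha:[\alpha-1,\alpha]\to[\alpha-1,\alpha],\qquad T_\alpha(x)=\frac1{|x|}-\left\lfloor\frac1{|x|}+1-\alpha\right\rfloor,\qquad T_\alpha(0)=0.$$
For $\alpha\in(0,1]$ the map $T_\alpha$ has a unique absolutely continuous invariant probability measure \cite{LM,Tiozzo}. We denote its entropy by $h(\alpha)$, and we set $h(0):=0$.

Carminati and Tiozzo \cite{CT}, settling a conjecture of Nakada and Natsui \cite{NN}, constructed disjoint \emph{maximal intervals} $I_r$, labelled by rational numbers, whose union $\MM$ has full measure. The \emph{exceptional set} $\EE:=(0,1]\setminus\MM$ has Hausdorff dimension $1$. On $I_r$ the orbits of $\alpha$ and $\alpha-1$ match, and $h$ is increasing, constant or decreasing according to the sign of the difference of the matching exponents. For $r=[0;a_1,\dots,a_n]$ this difference is the \emph{matching index}
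\begin{equation}\label{index}
\ix{r}:=\sum_{j=1}^n(-1)^{j+1}(a_j-2),
\end{equation}
which takes the same value on the two expansions of $r$. We put $\ix{0}:=0$, and we call $I_r$ \emph{neutral} if $\ix r=0$.

Since then, Kraaikamp, Schmidt and Steiner \cite{KSS} have proved that $h$ is continuous and that it is constant on $[g^2,g]$, where $g=\frac{\sqrt5-1}2$, and Nakada \cite{Nakada22} has shown that this is where the maximum is attained. The \emph{plateaux} of $h$ (maximal open intervals on which it is constant) and its local monotonic behaviour are classified in \cite{CT2}. The best regularity result we know of is Tiozzo's \cite{Tiozzo}: on compact subsets of $(0,1]$, $h$ is H\"older of every exponent $s<\frac12$. Smoothness on maximal intervals is recorded there as a conjecture, supported by the experiments in \cite{CMPT}, while \cite{KSS} asks for explicit values of $h$ below $g^2$.

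Our starting point, in section \ref{sec:formula}, is a formula which only involves the Gauss map $G$ and the regular convergents $p_n/q_n$.

\begin{theorem}\label{formula}
Let $\alpha\in(0,1]$, and let $\tau=\tau_\alpha(x)$ be the least $n\ge0$ such that $G^n(x)<\alpha$. Then
$$\frac{\pi^2}{6h(\alpha)}=\log2+\int_0^1\ix{p_\tau(x)/q_\tau(x)}\,\frac{dx}{1+x}.$$
\end{theorem}

The integral is an explicit series, though in general not a closed form. In section \ref{sec:reg} we use it to strengthen the monotonicity theorem of \cite{CT}. For a string $A=(a_1,\dots,a_n)$ of positive integers write $A\cdot x:=[0;a_1,\dots,a_n+x]$; the empty string acts as the identity. Let $\mathcal W_r$ be the set of strings, the empty one included, all of whose nonempty suffixes $B$ satisfy $[0;\overline B]>r$.

\begin{theorem}\label{analytic}
The entropy is absolutely continuous on $[0,1]$. It is real analytic on every maximal interval $I_r$, where
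$$h'(\alpha)=\frac{6}{\pi^2}\,\ix r\,h(\alpha)^2\sum_{A\in\mathcal W_r}\frac{d}{d\alpha}\log(1+A\cdot\alpha),$$
and the sum of the series is positive.
\end{theorem}

Thus no part of the variation of $h$ is carried by $\EE$. The exceptional set does, however, dictate the modulus of continuity.

\begin{theorem}\label{modulus}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, whenever $0<\delta\le\alpha$ and $\alpha+\delta\le1$,
$$|h(\alpha+\delta)-h(\alpha)|\le\frac{C}{\alpha\log^3(2/\alpha)}\;\delta\log\frac1\delta .$$
\item[(ii)] If $\alpha<1$ is the right endpoint of a non-neutral maximal interval $I_r$, then
$$\lim_{\delta\downarrow0}\frac{h(\alpha+\delta)-h(\alpha)}{\delta\log(1/\delta)}$$
exists and is nonzero. For $r=1/N$, $N\to\infty$, it is asymptotic to $\pi^2/(6\alpha\log^3(1/\alpha))$.
\end{enumerate}
\end{theorem}

So $h$ is locally H\"older of every exponent $s<1$ on $(0,1]$, and (i) is optimal both in $\delta$ and in $\alpha$.

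In view of \cite{CT2} one would expect $h$ to be differentiable at no point of $\EE$ outside the plateaux. This turns out to be false, and in section \ref{sec:diff} we find all the exceptions. Encode $\alpha=[0;a_1,a_2,\dots]$ by the binary sequence $c=0^{a_1}1^{a_2}0^{a_3}\cdots$, and let $\bar c$ be obtained by exchanging zeros and ones. Call $n$ a \emph{cutting time} if no nonempty suffix of $c_1\dots c_n$ is a prefix of $\bar c$.

\begin{definition}
A parameter $\alpha\in\EE$ is \emph{balanced} if it has infinitely many cutting times, the gaps between consecutive ones tend to infinity, and for every large cutting time $n$ the word $c_1\dots c_n$ has exactly two more zeros than ones.
\end{definition}

\begin{theorem}\label{diff}
The entropy is differentiable at $\alpha\in\EE$ if and only if $\alpha$ lies in a plateau or is balanced, and in both cases $h'(\alpha)=0$. The balanced parameters form a set of Hausdorff dimension $0$, and uncountably many of them lie outside the plateaux. The set where $h$ is not differentiable has Hausdorff dimension $1$.
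\end{theorem}

The combinatorial lemmas behind this theorem are proved in section \ref{sec:strings}, and two estimates on the Gauss map are proved in the appendix.

\medskip
Several ingredients come from earlier work. The conversion between regular and $\alpha$-expansions is classical (see \cite{NN,KSS}), and the alternating series of section \ref{sec:measure} is a one-dimensional counterpart of the description of the natural extension, by the parity of a backward return time, due to Dajani, Kraaikamp and Sanderson \cite{DKS}. Proposition \ref{compare} extends to arbitrary pairs of parameters an identity known inside a matching interval \cite{NN,CT,KSS}. Analyticity inside one such interval could probably also be extracted from \cite[Theorems 6 and 7]{KSS}. Cutting times are borrowed from the kneading theory of Hofbauer \cite{Hofbauer} (see also \cite{Bruin}), whose relevance to $\EE$ was discovered in \cite{BCIT}.

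Let us also mention two parallels. The modulus $\delta\log(1/\delta)$ is familiar from invariant densities of piecewise expanding unimodal maps \cite{Keller,LS}. The absence of a singular part was proved in \cite{CIT} for a related family with $SL(2,\mathbb Z)$ branches; that argument relies on an exceptional set of dimension $0$, so it does not apply here.

\section{Entropy and matching indices}\label{sec:formula}

Throughout the paper we write
$$F(\alpha):=\frac{\pi^2}{6h(\alpha)},\qquad dm:=\frac{dx}{1+x}\ \text{ on }[0,1].$$
Points $x=[0;a_1,a_2,\dots]$ whose orbit is being followed are taken irrational, and ``periodic'' means purely periodic under $G$. We put $s_n(x):=\ix{p_n/q_n}$, so that $s_{n+k}=s_n+(-1)^ns_k\circ G^n$. Besides $\tau_\alpha$ we shall use the \emph{return index}
$$\iota_\alpha(x):=s_n(x),\qquad\text{where } n:=\min\{j\ge1: G^j(x)<\alpha\}.$$

Let $f_A(x):=A\cdot x$. The image $Z=f_A([0,1])$ is a \emph{cylinder}. If $|A|=n$, then $|f_A'|\le2|Z|$ and $(2q_n^2)^{-1}\le|Z|\le q_n^{-2}$. For $A$ nonempty let $\theta_A:=[0;\overline A]$. Since $f_A(y)-y$ is strictly decreasing, $A\cdot y\ge y$ if and only if $y\le\theta_A$.

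\subsection{Quadratic intervals}

We recall from \cite{CT} what we need. If $A$ and $A'$ are the two expansions of a rational $r\in(0,1)$, the \emph{quadratic interval} $I_r$ is the open interval with endpoints $\theta_A$ and $\theta_{A'}$; the right endpoint comes from the string of even length. It is the union of $A\cdot[0,\theta_A)$ and $A'\cdot[0,\theta_{A'})$, and $r$ is its unique rational of least denominator. One also sets $I_1:=(g,1]$. Every quadratic interval lies in a maximal one, and a maximal interval contains all quadratic intervals it meets \cite[Proposition 2.4 and Lemma 2.6]{CT}. The intervals $I_{1/N}$ are maximal. Finally, if $I_r$ is maximal, $r=[0;A]$ and $A=BC=CB$ with $B,C$ nonempty, then $B=C$ and $|B|$ is odd \cite[Proposition 4.5]{CT}.

\begin{lemma}\label{return}
Let $I_r$ be maximal and $x\in I_r$ irrational. There is $n\ge1$ such that $p_n/q_n=r$, $G^n(x)<x$, and $G^j(x)>x$ for $0<j<n$.
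\end{lemma}

\begin{proof}
Write $x=A\cdot y$ with $r=[0;A]$ and $y<\theta_A$, and let $n=|A|$. Then $G^n(x)=y<x$. Suppose $G^j(x)\le x$ with $0<j<n$, and let $B$ be the prefix of $A$ of length $j$. Then $G^j(x)\le\theta_B$, so $x$ lies in the closure of $I_{r'}$, where $r'=[0;B]$. By maximality $r'\in I_r$. This is impossible, as $r'\ne r$ and its denominator is at most that of $r$.
\end{proof}

Conversely, $G^n(x)<x$ implies $x\in I_{p_n/q_n}$. We recover the known fact \cite{BCIT} that $\EE$ is the set of irrationals with $G^n(x)\ge x$ for all $n$. Moreover, the function
$$D(x):=\iota_x(x)$$
equals $\ix r$ at the irrational points of a maximal interval $I_r$.

\subsection{The invariant measure}\label{sec:measure}

The transfer operator of $G$ with respect to $m$ is
$$Pf(x)=\sum_{a\ge1}\frac{1+x}{(a+x)(a+x+1)}\,f\Big(\frac1{a+x}\Big).$$
It satisfies $P1=1$ and $\int\varphi\,Pf\,dm=\int(\varphi\circ G)f\,dm$. Let $P_\alpha f:=P(\one_{[\alpha,1]}f)$. If $k$ is the least positive integer with $k+x>1/\alpha$, then $P\one_{[0,\alpha)}(x)=\frac{1+x}{k+x}\ge\frac{\alpha}{1+\alpha}$. Hence
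\begin{equation}\label{tail}
0\le P_\alpha^k1\le(1+\alpha)^{-k},\qquad m\{\tau_\alpha\ge k\}=\int P_\alpha^k1\,dm\le(1+\alpha)^{-k}.
\end{equation}
The function
$$u_\alpha:=\sum_{k\ge0}(-1)^kP_\alpha^k1$$
is therefore the unique bounded solution of $u_\alpha+P_\alpha u_\alpha=1$. The terms $P_\alpha^k1$ decrease with $k$, so
\begin{equation}\label{ubounds}
\frac\alpha{1+\alpha}\le u_\alpha\le1 .
\end{equation}
Let $w_\alpha(x):=1$ for $x<\alpha$ and $w_\alpha(x):=a_1(x)$ for $x\ge\alpha$.

\begin{proposition}\label{tower}
For every $\alpha\in(0,1]$ we have $F(\alpha)=\int w_\alpha u_\alpha\,dm$.
\end{proposition}

\begin{proof}
Identify $[\alpha-1,\alpha)$ with $[0,1)$ by reduction modulo $1$. Then $T_\alpha$ becomes the map $T$ given by $G(x)$ for $x<\alpha$, and by the fractional part of $1/(1-x)$ for $x\ge\alpha$. In the second case $T(x)=[0;a_1-1,a_2,\dots]>x$ if $a_1\ge2$, and $T(x)=G^2(x)$ if $a_1=1$. So the map $J(x):=T^{w_\alpha(x)}(x)$ equals $G$ on $[0,\alpha)$ and $G^2$ on $[\alpha,1)$.

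The measure $\nu:=u_\alpha m$ is $J$-invariant, because
$$P(\one_{[0,\alpha)}u_\alpha)+P(P_\alpha u_\alpha)=P(\one_{[0,\alpha)}u_\alpha+1-u_\alpha)=1-P_\alpha u_\alpha=u_\alpha .$$
Hence $\mu:=\sum_{k\ge0}T^k_*(\nu|_{\{w_\alpha>k\}})$ is $T$-invariant and absolutely continuous, with total mass $\int w_\alpha\,d\nu$. By uniqueness, its normalization is the measure defining $h(\alpha)$. Rohlin's formula, which holds for these maps \cite{LM,Tiozzo}, and the chain rule give
$$h(\alpha)\int w_\alpha\,d\nu=\int\log|T'|\,d\mu=\int\log|J'|\,d\nu=\int\log|G'|\,(u_\alpha+P_\alpha u_\alpha)\,dm .$$
The last integral is $\int\log|G'|\,dm=\pi^2/6$.
\end{proof}

\begin{proof}[Proof of theorem \ref{formula}]
Let $K_\alpha f:=\one_{[\alpha,1]}\,f\circ G$. This operator is dual to $P_\alpha$, so for every integrable $f$
\begin{equation}\label{dual}
\int(f+K_\alpha f)\,u_\alpha\,dm=\int f\,dm .
\end{equation}
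The function $v_\alpha:=1+s_{\tau_\alpha}$ satisfies $|v_\alpha|\le1+\tau_\alpha/\alpha$, so it is integrable by \eqref{tail}. It equals $1$ on $[0,\alpha)$ and $a_1-v_\alpha\circ G$ on $[\alpha,1]$; that is, $v_\alpha+K_\alpha v_\alpha=w_\alpha$. Proposition \ref{tower} and \eqref{dual} now give $F(\alpha)=\int v_\alpha\,dm$.
\end{proof}

{\bf Example.} If $\alpha>g$, then $\tau_\alpha=\one_{[\alpha,1]}$. Since $\ix1=-1$, we find Nakada's value $F(\alpha)=\log(1+\alpha)$.

\subsection{Comparing two parameters}

All our regularity results come from the following identity, in which the integral is oriented.

\begin{proposition}\label{compare}
For all $\alpha,\beta\in(0,1]$,
$$F(\alpha)-F(\beta)=\int_\alpha^\beta\iota_\alpha(x)\,u_\beta(x)\,\frac{dx}{1+x}.$$
\end{proposition}

\begin{proof}
We have
$$(1+K_\beta)(v_\alpha-v_\beta)=w_\alpha-w_\beta+(K_\beta-K_\alpha)v_\alpha .$$
The right-hand side vanishes except between $\alpha$ and $\beta$. There it equals $\pm(a_1-1-v_\alpha\circ G)=\pm\iota_\alpha$, with the sign of $\beta-\alpha$. Multiply by $u_\beta$, integrate, and use \eqref{dual} for the parameter $\beta$.
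\end{proof}

The weight in this integral is explicit. Iterating the definition of $P_\beta$ we get
\begin{equation}\label{series}
\frac{u_\beta(x)}{1+x}=\sum_A\frac{f_A'(x)}{1+f_A(x)},
\end{equation}
where $A$ ranges over the strings such that $B\cdot x\ge\beta$ for every nonempty suffix $B$ of $A$. We set $U(\alpha):=u_\alpha(\alpha)/(1+\alpha)$.

\begin{lemma}\label{weight}
Let $\alpha\in(0,1)$. If $\alpha$ is not periodic, then $u_\beta(x)/(1+x)\to U(\alpha)$ as $(\beta,x)\to(\alpha,\alpha)$. In all cases, $u_\beta(x)/(1+x)$ has a limit $U_+(\alpha)>0$ as $\beta\downarrow\alpha$ with $\alpha\le x<\beta$.
\end{lemma}

\begin{proof}
For $\beta$ near $\alpha$ only finitely many strings of each length can occur in \eqref{series}, and by \eqref{tail} the tail of the series is uniformly small. So it is enough that each condition $B\cdot x\ge\beta$ be eventually true or eventually false. This is clear if $B\cdot\alpha\ne\alpha$. If $B\cdot\alpha=\alpha$ and $\alpha\le x<\beta$, then $B\cdot x\le x<\beta$ and the condition is false. Positivity follows from \eqref{ubounds}.
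\end{proof}

\section{Regularity of the entropy}\label{sec:reg}

\subsection{Two estimates}

For an integer $b\ge2$, define the maximal function
$$s^*_b(x):=\max\{|s_n(x)| : n\ge0,\ a_1,\dots,a_n\le b\}.$$
The next two lemmas are proved in the appendix. In them, and in the rest of this section, $C$ denotes an absolute constant.

\begin{lemma}\label{half}
As $\alpha\to0$, $u_\alpha=\frac12+O(\alpha)$ uniformly on $[0,1]$.
\end{lemma}

\begin{lemma}\label{maximal}
For every interval $Y\subseteq[0,1]$ of length $\delta\le\frac12$,
$$\int_Ys_b^*\,dx\le Cb\,\delta\Big(1+\frac{\log(1/\delta)}{\log b}\Big).$$
\end{lemma}

The second estimate depends on cancellation in \eqref{index}. Taking absolute values there would cost a factor $\log b$, too much to show that $h$ has bounded variation near $0$.

Luzzi and Marmi \cite{LM} proved that $h(\alpha)\to0$ as $\alpha\to0$. We need the following rate, for whose leading term we claim no novelty.

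\begin{corollary}\label{origin}
As $\alpha\to0$,
$$h(\alpha)=\frac{\pi^2}{3(\log(1/\alpha)-1)}+O\Big(\frac{\alpha}{\log(1/\alpha)}\Big).$$
Moreover, $h(\alpha)\le C/\log(2/\alpha)$ on $(0,1]$.
\end{corollary}

\begin{proof}
With $N=\lfloor1/\alpha\rfloor$ we have $w_\alpha=\one_{[0,\alpha)}+\sum_{j\le N}\one_{[\alpha,1/j]}$. Hence
$$\int w_\alpha\,dm=\log(N+1)-(N-1)\log(1+\alpha)=\log(1/\alpha)-1+O(\alpha).$$
Apply proposition \ref{tower}, with lemma \ref{half} near $0$ and \eqref{ubounds} elsewhere.
\end{proof}

\subsection{Modulus of continuity and absolute continuity}

Let $b=\lceil1/\alpha\rceil$. If $x\ge\gamma\ge\alpha$, the partial quotients which enter $\iota_\gamma(x)$ are at most $b$, so $|\iota_\gamma(x)|\le s_b^*(x)$. By proposition \ref{compare},
\begin{equation}\label{dominate}
|F(\gamma)-F(\gamma')|\le\int_\gamma^{\gamma'}s_b^*\,dx\qquad(\alpha\le\gamma<\gamma'\le1).
\end{equation}
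We shall pass from $F$ to $h$ by means of
\begin{equation}\label{Ftoh}
h(\gamma')-h(\gamma)=\frac6{\pi^2}\,h(\gamma)h(\gamma')\,\big(F(\gamma)-F(\gamma')\big).
\end{equation}

\begin{proof}[Proof of theorem \ref{modulus} (i)]
The hypotheses imply $\delta\le\frac12$ and $\log(2/\alpha)\le2\log(1/\delta)$. Also $b\le2/\alpha\le b^2$. So \eqref{dominate} and lemma \ref{maximal} give
$$|F(\alpha)-F(\alpha+\delta)|\le\frac{C\,\delta\log(1/\delta)}{\alpha\log(2/\alpha)}.$$
By corollary \ref{origin}, both $h(\alpha)$ and $h(\alpha+\delta)$ are at most $C/\log(2/\alpha)$. Now use \eqref{Ftoh}.
\end{proof}

\begin{proposition}\label{ac}
The entropy is absolutely continuous on $[0,1]$.
\end{proposition}

\begin{proof}
Since $s_b^*$ is integrable, \eqref{dominate} and \eqref{Ftoh} show that $F$ and $h$ are absolutely continuous on each $[\alpha,1]$. By lemma \ref{maximal} with $b=2^k$, the variation of $F$ on $[2^{-k},2^{-k+1}]$ is at most $C$. That of $h$ is then at most $C/k^2$, which is summable. As $h$ is continuous at $0$, the claim follows.
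\end{proof}

\subsection{The entropy on a maximal interval}

\begin{proof}[Proof of theorem \ref{analytic}]
Let $I_r$ be maximal and let $\alpha\in I_r$ be irrational and not periodic. The inequalities of lemma \ref{return} are strict, so $\iota_\alpha(x)=\ix r$ for all $x$ near $\alpha$. Proposition \ref{compare} and lemma \ref{weight} yield
\begin{equation}\label{derivative}
F'(\alpha)=-D(\alpha)\,U(\alpha),\qquad D(\alpha)=\ix r .
\end{equation}

A nonempty string $A$ occurs in the series \eqref{series} for $U(\alpha)$ exactly when $\alpha\le t:=\min_B\theta_B$, where $B$ ranges over the nonempty suffixes of $A$. We claim that $t\in\EE$. Let $B$ attain the minimum. Every point of the orbit of $t=\theta_B$ has the form $B'\cdot t$ for a nonempty suffix $B'$ of $B$, and $B'\cdot t\ge t$ because $\theta_{B'}\ge t$. This proves the claim. In particular $t\notin I_r$, so the condition $\alpha\le t$ does not depend on $\alpha\in I_r$. Therefore
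$$U(\alpha)=\sum_{A\in\mathcal W_r}\frac{f_A'(\alpha)}{1+f_A(\alpha)}\qquad\text{for all }\alpha\in I_r ,$$
and this sum is positive by \eqref{ubounds}.

For $|A|=n$ and complex $z$, the corresponding term is
$$\frac{(-1)^n}{(q_{n-1}z+q_n)\big((p_{n-1}+q_{n-1})z+p_n+q_n\big)}.$$
Both factors in the denominator are positive multiples of some $1+\kappa z$ with $\kappa\in[0,1]$. So, on a compact subset of $\mathbb C\setminus(-\infty,-1]$, each term is bounded by a fixed multiple of its modulus at $z=r$. By \eqref{tail} the series converges normally, and $U|_{I_r}$ extends holomorphically to this domain. Since $F$ is absolutely continuous and \eqref{derivative} holds almost everywhere, $F$ is analytic and $F'=-\ix rU$ on all of $I_r$. Together with proposition \ref{ac}, this is the theorem.
\end{proof}

\begin{remark}
It follows that at an endpoint of $I_r$ the derivative of $h$ from inside $I_r$ exists, and vanishes only if $I_r$ is neutral.
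\end{remark}

\subsection{Sharpness}

\begin{proof}[Proof of theorem \ref{modulus} (ii)]
Write $r=[0;A]$ with $n=|A|$ even, so that $\alpha=\theta_A$, and let $\lambda:=1/f_A'(\alpha)>1$. Since $\ix r\neq0$, the string $A$ is not the square of a string of odd length. So $n$ is the least period of $\alpha$, and $G^j(\alpha)>\alpha$ for $0<j<n$.

Choose $Y=[\alpha,\alpha+\eta]$ so short that $G^j(A\cdot y)>\alpha$ for all $y\in Y$ and $0<j<n$. The map $f_A$ sends $Y$ into itself, hence
$$\iota_\alpha(f_A^k(y))=k\ix r+\iota_\alpha(y)\qquad(y\in Y,\ k\ge0).$$
Given a small $\delta$, let $k$ be the largest integer with $[\alpha,\alpha+\delta]\subseteq f_A^k(Y)$. By bounded distortion, $\delta$ and $(f_A^k)'$ are both comparable to $\lambda^{-k}$. As $\iota_\alpha$ is integrable, we get
$$k=\frac{\log(1/\delta)}{\log\lambda}+O(1),\qquad\int_\alpha^{\alpha+\delta}\big|\iota_\alpha-k\ix r\big|\,dx=O(\delta).$$
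By proposition \ref{compare}, lemma \ref{weight} and \eqref{Ftoh}, the limit in the statement exists and equals
$$\frac{6\,h(\alpha)^2\,\ix r\,U_+(\alpha)}{\pi^2\log\lambda}\ne0 .$$
For $r=1/N$ we have $A=(N-1,1)$, so $\ix r=N-2$, $\alpha\sim1/N$ and $\log\lambda\sim2\log N$. Finally, $U_+(\alpha)\to\frac12$ and $h(\alpha)\sim\pi^2/(3\log N)$ by lemma \ref{half} and corollary \ref{origin}.
\end{proof}

\section{Differentiability on the exceptional set}\label{sec:diff}

\subsection{Binary codes}

The \emph{code} of $x=[0;a_1,a_2,\dots]$ is $c(x)=x_1x_2\dots:=0^{a_1}1^{a_2}0^{a_3}\cdots$. We write $\sigma$ for the deletion of the first letter of a word, $\bar w$ for the complement of $w$, and $w^*$ for $w$ with its last letter changed. We write $v\prec w$ if $v$ and $w$ differ at some place and $v$ has a $0$ at the first such place. Thus $x<y$ if and only if $c(x)\prec c(y)$. For a word $w=w_1\dots w_i$ put
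$$\ind(w):=\#\{j<i:w_j=0\}-\#\{j<i:w_j=1\}-1 .$$
This number does not depend on the last letter. We call $\ind(x_1\dots x_i)$ the \emph{index of $x$ at position $i$}; for $i=a_1+\dots+a_n$ it equals $s_n(x)$.

Fix an irrational $\alpha$ with code $c$. The \emph{exit time} of $x$ is the least $i\ge1$ such that $\sigma^ic(x)\prec c$ or $\bar c\prec\sigma^ic(x)$.

\begin{lemma}\label{exit}
Suppose $a_1(x)=a_1(\alpha)$. The exit time of $x$ is $a_1+\dots+a_n$, where $n\geq1$ is least with $G^n(x)<\alpha$; it is infinite if there is no such $n$. In particular, $\iota_\alpha(x)$ is the index of $x$ at its exit time.
\end{lemma}

A word is \emph{admissible} if none of its suffixes $v$ satisfies $v\prec c$ or $\bar c\prec v$. By the lemma, $\alpha\in\EE$ if and only if $c$ is admissible. \emph{We assume this from now on}, and we put $K:=a_1(\alpha)+1$. No admissible word contains $K$ consecutive equal letters.

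A nonempty suffix of a finite word is a \emph{lower border} if it is a prefix of $c$, and an \emph{upper border} if it is a prefix of $\bar c$. Let $1=S_0<S_1<\cdots$ be the cutting times, that is, the lengths of the prefixes of $c$ with no upper border. Put
$$C_k:=c_1\dots c_{S_k},\qquad d_k:=\ind(C_k).$$

\begin{lemma}\label{cutting}
Unless $\alpha$ is periodic of odd period, there are infinitely many cutting times, and for each $k\ge1$ there is $Q(k)<k$ such that
$$C_k=C_{k-1}\big(\overline{C_{Q(k)}}\big)^*,\qquad S_k-S_{k-1}=S_{Q(k)},\qquad d_k=d_{k-1}-d_{Q(k)} .$$
\end{lemma}

Each $C_k$ ends in $0$. So $\alpha$ is balanced precisely when $Q(k)\to\infty$ and $d_k=0$ for large $k$. In the rest of this subsection we assume that there are infinitely many cutting times.

A nonempty admissible word is \emph{free} if it does not have borders of both kinds. If it ends in $0$, it has only lower borders, and the longest one is some $C_k$. If it ends in $1$, its longest border is some $\overline{C_k}$. In both cases we call $k$ its \emph{level}.

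\begin{lemma}\label{step}
Let $w$ be free of level $k$, and let $j=Q(k+1)$. Put $v=\overline{C_j}$ if $w$ ends in $0$, and $v=C_j$ otherwise.
\begin{enumerate}
\item[(i)] The word $wv^*$ is free of level $k+1$, and $wv$ is free of level $j$.
\item[(ii)] Every free word which properly extends $w$ begins with $wv^*$ or $wv$.
\item[(iii)] For any word $y$, $\ind(ywv^*)=\ind(ywv)=\ind(yw)\pm d_j$.
\end{enumerate}
\end{lemma}

Free words therefore follow paths in a graph whose vertices are the levels. Out of $k$ there is a \emph{rising} edge to $k+1$, which preserves the last letter of the word, and a \emph{falling} edge to $Q(k+1)$, which changes it. Both are called \emph{neutral} if $d_{Q(k+1)}=0$; these are the edges along which the index does not change.

We say that a position $i\ge2$ is \emph{free for $x$} if $x_2\dots x_i$ is free. The successive free positions define the \emph{path of $x$}, which starts at level $0$. For $x=\alpha$, the free positions carrying the letter $0$ are exactly the cutting times $S_k\geq 2$.

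\begin{lemma}\label{exitfree}
If the exit time of $x$ is finite and at least $2$, it is a free position for $x$.
\end{lemma}

Conversely, a free word can be completed so as to prescribe the matching index.

\begin{lemma}\label{test}
Let $w=w_1\dots w_i$ agree with $c$ in its first $n<i$ letters. Suppose that $\sigma w$ is free, and that all borders of the words $w_2\dots w_j$, $n<j\le i$, have length at most $n-K$. Let $Z_w$ be the set of $x$ whose code begins with $w\,\overline{w_i}^{\,K}$. Then $D=\ind(w)$ on $Z_w$.
\end{lemma}

We postpone the proofs of these five lemmas to section \ref{sec:strings}, and record two consequences. First, by lemma \ref{step} applied to $C_{k-1}$, the word $C_k^*=C_{k-1}\overline{C_{Q(k)}}$ is free of level $Q(k)$. Its longest border is a proper suffix, so $\sigma C_k^*$ is free of the same level. Second,
\begin{equation}\label{late}
\text{the exit time of $x$ tends to infinity as $x\to\alpha$,}
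\end{equation}
where the limit is taken from the right if $\alpha$ is periodic. Indeed, for fixed $i\geq1$ either $c\prec\sigma^ic\prec\bar c$, which persists for $x$ near $\alpha$, or $\sigma^ic=c$. In the latter case $c\prec\sigma^ic(x)\prec\bar c$ for $x>\alpha$ near $\alpha$.

\subsection{Balanced parameters}

\begin{proposition}\label{sufficient}
If $\alpha$ is balanced, then $h'(\alpha)=0$.
\end{proposition}

\begin{proof}
The gaps between cutting times are unbounded, so $\alpha$ is not periodic.

We first show that the levels along the path of $\alpha$ tend to infinity. Applying lemma \ref{cutting} twice, we see that $C_k$ ends with $C_{Q(Q(k))}$ when $Q(k)\ge1$. So the level at position $S_k$ tends to infinity. If this level is $\ell$, the free positions strictly between $S_k$ and $S_{k+1}$ are reached by one falling edge followed by rising ones. Their levels are thus at least $Q(\ell+1)$, which also tends to infinity.

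Edges out of high levels are neutral, and $d_k=0$ for large $k$. Hence $\alpha$ has index $0$ at all large free positions. Now fix $L\geq1$. Since $Q(k)\to\infty$, every path of at most $L$ edges which starts high enough has only neutral edges.

Let $Z_p$ be the cylinder given by the first $p$ partial quotients of $\alpha$, and let $n=a_1+\dots+a_p$. Let $x\in Z_p$ have exit time $i<\infty$. By lemmas \ref{exit} and \ref{exitfree}, $i$ is a free position for $x$, at which the index is $\iota_\alpha(x)$. Suppose $p$ is large in terms of $L$.
\begin{itemize}
\item If $i\le n$, then $i$ is a free position for $\alpha$, and it is large by \eqref{late}. So $\iota_\alpha(x)=0$.
\item If $n<i\le n+L$, then $i$ is reached in at most $L$ edges from the last free position of $\alpha$ not exceeding $n$. Again $\iota_\alpha(x)=0$.
\item If $i>n+L$, the index of $x$ still vanishes at its first free position after $n$. So $|\iota_\alpha(x)|\le i-n\le K\tau_\alpha(G^p(x))$.
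\end{itemize}
Changing variables, we obtain
$$\int_{Z_p}|\iota_\alpha|\,dx\le2|Z_p|\int_{\{K\tau_\alpha>L\}}K\tau_\alpha\,dx .$$
Since $L$ is arbitrary and $\tau_\alpha$ is integrable, the left-hand side is $o(|Z_p|)$.

The partial quotients of $\alpha$ are bounded, so $|\beta-\alpha|$ is comparable to $|Z_p|$ for $\beta\in Z_p\setminus Z_{p+1}$. Proposition \ref{compare} now gives $F(\beta)-F(\alpha)=o(|\beta-\alpha|)$.
\end{proof}

\subsection{There are no other points of differentiability}

\begin{proposition}\label{necessary}
If $h$ is differentiable at $\alpha\in\EE$, then $\alpha$ is balanced or lies in a plateau.
\end{proposition}

\begin{proof}
{\bf Step 1: periodic parameters.} A periodic $\alpha$ is the right endpoint of a quadratic interval, hence of a maximal one. This interval must be neutral by theorem \ref{modulus} (ii), so $h$ is constant to the left of $\alpha$ and $F'(\alpha)=0$. If the period is odd, then $\alpha$ is also the left endpoint of a maximal interval. That one is neutral too, by the remark after the proof of theorem \ref{analytic}, and $\alpha$ lies in a plateau. We may therefore assume that there are infinitely many cutting times.

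\medskip
{\bf Step 2: rigidity of the index.} We claim that there is a number $d$ with the following property.
\begin{quote}
$(\ast)$ For any sequence of words $w$ as in lemma \ref{test}, with $n\to\infty$ and $i-n$ bounded, we eventually have $\ind(w)=d$.
\end{quote}
Both $\alpha$ and $Z_w$ lie in the interval of points whose code begins with $c_1\dots c_n$. The word defining $Z_w$ has boundedly many further letters, and its runs have length at most $K$. So $|Z_w|$ is comparable to the length of that interval, which tends to $0$. By differentiability, the mean slope of $F$ on $Z_w$ tends to $F'(\alpha)$. By \eqref{derivative} and lemma \ref{test}, this slope is $-\ind(w)$ times the mean of $U$ on $Z_w$.

If $\alpha$ is not periodic, the mean of $U$ tends to $U(\alpha)>0$, so the integers $\ind(w)$ converge to $d:=-F'(\alpha)/U(\alpha)$. If $\alpha$ is periodic, then $F'(\alpha)=0$ and $U$ is bounded below near $\alpha$, so $d:=0$ works.

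\medskip
{\bf Step 3: the case $Q(k)\to\infty$.} The borders of $\sigma C_k^*$ have length at most $S_{Q(k)}=S_k-S_{k-1}$. So, for large $k$, lemma \ref{test} applies to $w=C_k^*$ with $n=S_k-1$, and $(\ast)$ gives $d_k=d$. If $Q(k)\to\infty$, then $d=d_{Q(k)}=d_{k-1}-d_k=0$ for large $k$, and $\alpha$ is balanced.

\medskip
{\bf Step 4: the remaining case.} Call a level a \emph{trap} if all the edges which can be reached from it are neutral. We claim that $j$ is a trap whenever there are arbitrarily long words $w$ which agree with $c$, except possibly in the last letter, and such that $\sigma w$ is free of level $j$.

We may assume that these words all end in the same letter. A finite path from $j$ then amounts to appending a fixed word $V$. The borders which appear have length at most $S_j+|V|$, so $(\ast)$ applies to both $w$ and $wV$, with $n=|w|-1$. Hence $\ind(wV)=\ind(w)$ for long $w$. As the path was arbitrary, $j$ is a trap.

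Suppose now that $Q(k)\not\to\infty$. Then $Q(k)=j$ for some $j$ and infinitely many $k$, and the words $C_k^*$ show that $j$ is a trap. Let $j_0$ be the least trap. Levels reachable from a trap are traps, so the traps are exactly the levels $\ge j_0$. In particular $Q(j_0+1)=j_0$, whence $d_{j_0}=0$. By neutrality, $d_k=0$ for all $k\ge j_0$.

If the path of $\alpha$ stayed below $j_0$, it would visit some level $j<j_0$ infinitely often. The claim, applied to prefixes of $c$, would make $j$ a trap, which is absurd. So the path reaches a trap at some position $i_0$. From then on the index of $\alpha$ at free positions is constant, and it is $0$ because these positions include the large cutting times.

Every $x$ near $\alpha$ has the same path up to $i_0$, so it has index $0$ at all its free positions beyond $i_0$. By \eqref{late} and lemmas \ref{exit} and \ref{exitfree}, $\iota_\alpha=0$ almost everywhere near $\alpha$ (to the right of $\alpha$, if it is periodic). By proposition \ref{compare} and Step 1, $h$ is constant near $\alpha$.
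\end{proof}

\subsection{Balanced parameters outside the plateaux}

The following examples are modelled on the Fibonacci combinatorics of unimodal maps.

\begin{proposition}\label{examples}
Let $(Q(1),\dots,Q(5))=(0,0,2,1,3)$, and choose $Q(k)\in\{k-3,k-2\}$ arbitrarily for $k\ge6$. Define $C_0=0$ and $C_k=C_{k-1}(\overline{C_{Q(k)}})^*$. Then $c=\lim C_k$ is the code of a balanced parameter which lies in no plateau, and its cutting times are the numbers $|C_k|$.
\end{proposition}

\begin{proof}
We show by induction on $k\ge4$ that $C_k$ is admissible, that its prefixes without upper border are $C_0,\dots,C_k$, and that $\sigma C_k$ has level $e\le k-3$. For $C_4=00011010$ this is checked directly, with $e=0$.

Assume it for $k$. The proof of lemma \ref{step} at a level $\ell$ uses nothing about $c$ beyond the prefix $C_{\ell+1}$, so we may apply it for $\ell<k$. Let $j=Q(k+1)$, so that $Q(e+1)\le e<j<k$. Starting from $\sigma C_k$, take the falling edge, which appends $\overline{C_{Q(e+1)}}$. Then take rising edges up to level $j-1$, at which point the appended word is $\overline{C_{j-1}}$. Finally take the falling edge. The appended word is now $(\overline{C_j})^*$, so $\sigma C_{k+1}$ is free of level $Q(j)\le k-2$. Thus $C_{k+1}$ is admissible and has no upper border, while the prefixes strictly between $C_k$ and $C_{k+1}$ have one by construction. This completes the induction.

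So $c$ is the code of some $\alpha\in\EE$. We have $(d_0,\dots,d_4)=(-1,0,1,0,0)$, and $Q(k)\ge3$ for $k\ge5$. Hence $d_k=0$ for all $k\ge3$, and $\alpha$ is balanced.

For large $k$, start from $C_k^*$, which has index $0$, and take only falling edges. The level decreases from $Q(k)$ to $3$ and then to $1$ along neutral edges. One more edge leads to level $0$ and produces a word $w$ with $\ind(w)=\pm1$. A word of level $\ell$, extended along one edge, only acquires borders of length at most $S_{\ell+1}$. So all borders along the way have length at most $S_{k-1}$, and lemma \ref{test} applies with $n=S_k-1$. Thus non-neutral maximal intervals come arbitrarily close to $\alpha$.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of theorem \ref{diff}]
The criterion follows from propositions \ref{sufficient} and \ref{necessary}. Different choices in proposition \ref{examples} give different cutting times, hence uncountably many parameters. It remains to compute the two dimensions.

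By lemma \ref{cutting}, the word $c_1\dots c_n$ is determined by the cutting times up to $n$. Fix $a_1$, $L$ and $n_0$, and consider the parameters of $\EE$ with first partial quotient $a_1$ and infinitely many cutting times, at least $L$ apart beyond $n_0$. They have $O(e^{\varepsilon n})$ prefixes of length $n$, where $\varepsilon=\varepsilon(L)\to0$ as $L\to\infty$. Each prefix determines an interval of length $O(g^{2n/a_1})$. So this set has dimension $O(a_1\varepsilon)$. Taking the union over $n_0$ and letting $L\to\infty$, we see that the balanced parameters with a given $a_1$ have dimension $0$. The same then holds for all of them together.

Next let $b\ge3$ and $\alpha=[0;b,a_2,a_3,\dots]$ with $a_j<b$ for all $j\ge2$. Then $\alpha\in\EE$. The word $1^b$ does not occur in $c$, so every position carrying a $0$ is a cutting time, and $\alpha$ is not balanced. On the cylinders of $(b,a_2,\dots,a_n,1,b+1)$ and $(b,a_2,\dots,a_n,2,b+1)$ the function $D$ takes two different constant values, so $\alpha$ lies in no plateau. Hence $h$ is not differentiable at $\alpha$. By Jarn\'{\i}k's theorem \cite{Jarnik}, the dimension of this set of parameters tends to $1$ as $b\to\infty$.
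\end{proof}

\begin{corollary}
For $\alpha\in(0,1)$ the following are equivalent: $h$ is differentiable on a neighbourhood of $\alpha$; $h$ is analytic on a neighbourhood of $\alpha$; $\alpha$ lies in $\MM$ or in a plateau.
\end{corollary}

\begin{proof}
Let $\alpha\in\EE$ lie in no plateau. By absolute continuity, every neighbourhood of $\alpha$ meets a non-neutral maximal interval, and so contains an endpoint of one. There $h$ has a nonzero one-sided derivative, so by theorem \ref{diff} it is not differentiable. The rest follows from theorem \ref{analytic}.
\end{proof}

\section{String techniques}\label{sec:strings}

We now prove the lemmas stated at the beginning of section \ref{sec:diff}. Lemmas \ref{cutting} and \ref{step} are a binary version of Hofbauer's construction \cite{Hofbauer}, with the index added.

\subsection{Exit times and cutting times}

\begin{proof}[Proof of lemma \ref{exit}]
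For $i=a_1+\dots+a_n$, the sequence $\sigma^ic(x)$ is $c(G^n(x))$ or its complement. So the exit condition holds at $i$ exactly when $G^n(x)<\alpha$. The condition fails inside the first run, where $\sigma^ic(x)$ begins with fewer than $a_1$ zeros followed by a one. If it holds inside a later run, it already holds at $i-1$.
\end{proof}

\begin{proof}[Proof of lemma \ref{cutting}]
Since $\alpha$ has no odd period, $\sigma^{S_{k-1}}c\ne\bar c$. Let $\ell$ be the first place where these sequences differ. By admissibility $c_\ell=0$, and the $\ell$ letters following $C_{k-1}$ form the word $v=(\overline{c_1\dots c_\ell})^*$, which ends in $0$. The positions strictly between $S_{k-1}$ and $S_{k-1}+\ell$ are not cutting times.

The word $C_{k-1}v$ has no upper border. One longer than $v$ would give an upper border of $C_{k-1}$. If a suffix $z$ of $v$ were one, then $\bar c\prec z^*$, although $z^*$ is a factor of $\bar c$. So $S_k=S_{k-1}+\ell$.

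If $z$ were an upper border of $c_1\dots c_\ell$, then $\bar z^{\,*}\prec c$, although $\bar z^{\,*}$ is a suffix of $v$ and hence a factor of $c$. So $\ell=S_{Q(k)}$ for some $Q(k)<k$.

Finally, the excess of zeros over ones is $d_{k-1}+2$ in $C_{k-1}$, and it is $-(d_{Q(k)}+1)$ in $v$ without its last letter. This gives the formula for $d_k$.
\end{proof}

\subsection{Free words}

Call a word $z$ \emph{inner} if $c\prec z\prec\bar c$. A nonempty suffix of an admissible word is either a border or inner, and every extension of an inner word is inner.

\begin{proof}[Proof of lemma \ref{step}]
For (i) and (ii) we may assume by symmetry that $w$ ends in $0$. Then $w$ ends with $C_k$, and $C_kv^*=C_{k+1}$.

(i) The suffixes of $w$ longer than $C_k$ are inner. Hence so are the suffixes of $wv^*$ and of $wv$ longer than $C_{k+1}$. The other suffixes of $wv^*$ are those of $C_{k+1}$, so $wv^*$ is free of level $k+1$.

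Let $z$ be a suffix of $wv$ with $S_j<|z|\le S_{k+1}$. It begins with a nonempty suffix of $C_k$, so $z\prec\bar c$. Moreover $z^*$ is a factor of $c$ ending in $0$, so $c\prec z$. Thus $z$ is inner. The remaining suffixes of $wv$ are those of $\overline{C_j}$, which is admissible and has no lower border. So $wv$ is free of level $j$.

(ii) Let $wy$ be admissible, with $y$ nonempty. Then neither $\bar c\prec y$ nor $y\prec\sigma^{S_k}c$ can hold. Both $\bar c$ and $\sigma^{S_k}c$ begin with the first $S_j-1$ letters of $v$, so $y$ agrees with these letters as far as it goes. If $|y|<S_j$, then $wy$ has the upper border $y$ and the lower border $C_ky$, and is not free. Otherwise $y$ begins with $v$ or $v^*$.

(iii) If $w$ ends in $0$, the count at the end of the previous proof shows that the index changes by $-d_j$. If $w$ ends in $1$, the excess of zeros over ones is $\ind(yw)$ in $yw$, and it is $d_j+1$ in $v$ without its last letter. So the index changes by $d_j$.
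\end{proof}

\begin{proof}[Proof of lemma \ref{exitfree}]
Let $i$ be the exit time. The word $x_2\dots x_i$ is admissible by minimality of $i$. Suppose $\bar c\prec\sigma^ic(x)$; the other case is symmetric. Every shift of $\bar c$ is equal to $\bar c$ or precedes it, hence precedes $\sigma^ic(x)$. So if $x_{j+1}\dots x_i$ were an upper border with $1\le j<i$, we would get $\bar c\prec\sigma^jc(x)$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of lemma \ref{test}]
Let $x\in Z_w$ and $1\le j<i$. We claim that the first $n$ letters of $\sigma^jc(x)$ form an inner word. Let $z=w_{j+1}\dots w_i$. If $|z|\ge n$, the first $n$ letters of $z$ are too long to be a border of $w_2\dots w_{j+n}$, so they form an inner word. If $|z|<n$ and $z$ is not a border of $\sigma w$, then $z$ itself is inner.

It remains to consider a border $z$, so that $|z|\le n-K$. Say $w_i=0$, the other case being symmetric. Then $z$ is a lower border, and it is followed in $c(x)$ by $1^K$. As $1^K$ does not occur in $c$, the word $z1^K$ is inner. This proves the claim.

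Since $c(x)$ and $c$ agree in their first $n$ letters, we get $c(x)\prec\sigma^jc(x)\prec\overline{c(x)}$ for $1\le j<i$. On the other hand, $\sigma^ic(x)$ begins with $K>a_1(x)$ equal letters. So the exit time of $x$, relative to the parameter $x$ itself, is $i$. By lemma \ref{exit}, $D(x)=\ind(w)$.
\end{proof}

\section*{Appendix}

{\bf (A) The Gauss operator on functions of bounded variation}
\medskip

Let $\|f\|:=\sup|f|+\var f$. We shall use the bounds
\begin{equation}\label{bv}
\var Pf\le\tfrac12\var f,\qquad\|Pf\|\le3t\var f\ \text{ if $f=0$ on $(t,1]$, $t<1$.}
\end{equation}
The first is well known \cite{IK}, and both follow from one computation. Let $Y$ be $[0,t)$ with $0<t\le1$, or $[0,t]$ with $0<t<1$. Then $P\one_Y(x)=\frac{1+x}{k(x)+x}$, where $k(x):=\min\{a:1/(a+x)\in Y\}$ is non-increasing. So $P\one_Y$ increases from $1/k(0)$ to $2/k(0)$, and $1/k(0)\le\min(t,\frac12)$. For general $f$, write $f-f(1)$ as a difference of two non-increasing functions vanishing at $1$, with variations adding up to $\var f$. Each of them is a superposition of such indicators, and \eqref{bv} follows.

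If $\int f\,dm=0$, then \eqref{bv} gives $\|P^kf\|\le2^{1-k}\var f$. Since $P1=1$, the operator $1+P$ has a bounded inverse for the norm $\|\cdot\|$.

\begin{proof}[Proof of lemma \ref{half}]
By \eqref{bv}, $\|(P-P_\alpha)f\|=\|P(\one_{[0,\alpha)}f)\|\le3\alpha\|f\|$. So for small $\alpha$ the operator $1+P_\alpha$ is invertible, and $u_\alpha=(1+P_\alpha)^{-1}1=(1+P)^{-1}1+O(\alpha)=\frac12+O(\alpha)$.
\end{proof}

\bigskip
\noindent{\bf (B) The maximal inequality}

\begin{proof}[Proof of lemma \ref{maximal}]
We first show that
\begin{equation}\label{global}
\int_0^1s_b^*\,dx\le Cb ,
\end{equation}
using Gordin's martingale approximation \cite{Gordin}. Let
$$f:=\min(a_1,b)-2=-2+\sum_{j=1}^b\one_{[0,1/j]} .$$
Then $\int f^2\,dm\le Cb$, and $\|Pf\|\le C\log b$ by \eqref{bv}. Put $\varphi:=(1+P)^{-1}Pf$ and $\psi:=f-\varphi-\varphi\circ G$. We have $\sup|\varphi|\le C\log b$, $\int\psi^2\,dm\le Cb$ and $P\psi=0$. If $a_1,\dots,a_n\le b$, then
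$$s_n=\sum_{k<n}(-1)^kf\circ G^k=\sum_{k<n}(-1)^k\psi\circ G^k+\varphi-(-1)^n\varphi\circ G^n .$$
The functions $(-1)^k\psi\circ G^k$ are reverse martingale differences. Doob's inequality, applied to the sums over $n\le k<\ell$, shows that the maximum of the modulus of the right-hand side over $n\le\ell$ has $L^2(m)$ norm at most $C\sqrt{\ell b}$.

Let $\tau=\tau_{1/(b+1)}$, the number of initial partial quotients not exceeding $b$. By \eqref{tail}, $m\{\tau\ge ib\}\le(9/16)^i$. Splitting the integral according to $ib\le\tau<(i+1)b$ and using the Cauchy--Schwarz inequality, we get
$$\int s_b^*\,dm\le\sum_{i\ge0}Cb\sqrt{i+1}\,(3/4)^i ,$$
which proves \eqref{global}.

Now cover the irrational points of $Y$ by the maximal cylinders of length at most $\delta$ which meet $Y$. Their interiors are disjoint and their total length is at most $3\delta$. Let $Z$ be one of them, given by $(a_1,\dots,a_n)$. By maximality $q_{n-1}^2<1/\delta$. From $q_j\ge(1+a_ja_{j-1})q_{j-2}$ we obtain $\prod_{j<n}(1+a_j)\le2q_{n-1}^2$. Moreover $\min(a,b)\le b\log(1+a)/\log(1+b)$. Hence, on $Z$,
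$$s_b^*\le\sum_{j\le n}\min(a_j,b)+s_b^*\circ G^n\le b+\frac{b\log(2/\delta)}{\log(1+b)}+s_b^*\circ G^n .$$
By \eqref{global}, $\int_Zs_b^*\circ G^n\,dx\le Cb|Z|$. Summing over $Z$ proves the lemma.
\end{proof}

\end{document}
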